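\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[No minimal spaces below the Heisenberg group]
{Ahlfors-regular spaces below the Heisenberg group are never minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the looking down relation of David and Semmes on the class of all Ahlfors $Q$-regular spaces, and prove that a minimal space has at least $Q-1$ independent Alberti representations.

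It follows that no space on which the Heisenberg group, or any other non-abelian Carnot group, looks down is minimal. It also follows that an Ahlfors $n$-regular space is rectifiable if and only if its Cartesian square is minimal, and that a BPI subset of a Euclidean space, of integer dimension, is minimal if and only if it is rectifiable.

The proof adds shortcuts to the space at a sparse sequence of scales, so as to create many independent copies of a random branched cube. No space given in advance has room for these copies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

David and Semmes \cite{DS} proposed to compare metric spaces of a given dimension $Q$ by means of Lipschitz maps. A space $X$ \emph{looks down} on $Y$ if some closed subset of $X$ has a Lipschitz image of positive $\H^Q$-measure in $Y$. It is \emph{minimal} if every space on which it looks down looks down on $X$ in return. They worked with BPI spaces, which are Ahlfors-regular spaces with a weak form of self-similarity, and asked which of these are minimal. Rectifiable spaces are minimal by a theorem of Kirchheim \cite{K}. Le Donne, Li and Rajala \cite{LLR} proved that the Heisenberg group is not, and Joseph and Rajala \cite{JR} did the same for products of snowflaked lines. Both papers shorten the distance, and then use the explicit structure of the original space to exclude a map back.

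One might hope that further shortening eventually produces a minimal space. Such a space would be a natural model for a theory of rectifiability, in place of the Heisenberg group. Our first result is that there is none. Here and below the relation is taken on the class of \emph{all Ahlfors $Q$-regular spaces}, and minimality refers to this class.

\begin{theorem}\label{thm:carnot}
Let $\mathbb G$ be the Heisenberg group, or any non-abelian Carnot group. No Ahlfors-regular space on which $\mathbb G$ looks down is minimal.
\end{theorem}

The closest earlier work is that of Li and Schul \cite{LS}. They showed that every unrectifiable space with finite measure and positive lower density has a subset carrying a Lipschitz map with image of positive measure and no biLipschitz pieces. Related examples are due to Bate and Wald \cite{BW}. As Li and Schul point out, this does not contradict minimality, because the image might be sent back by an unrelated map. They ask whether the rectifiable BPI spaces are the only minimal ones \cite[Problem~1.9]{LS}. Our method excludes all maps back at once, and it gives two characterizations of rectifiability by minimality.

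\begin{theorem}\label{thm:powers}
An Ahlfors $n$-regular space $X$, with $n$ an integer, is $n$-rectifiable if and only if $X\times X$ is minimal. If $X$ is Ahlfors $Q$-regular and $Q$ is not an integer, then $X^N$ fails to be minimal for all large $N$.
\end{theorem}

\begin{theorem}\label{thm:euclid}
A BPI set $X\subset\R^d$ of integer dimension $n$ is minimal if and only if it is $n$-rectifiable.
\end{theorem}

All three theorems come from one general statement. Up to a null set, an Ahlfors $Q$-regular space is covered by \emph{charts}, see Definition~\ref{def:chart}. The dimension of a chart counts the independent families of curve fragments that carry its measure. It is at most $Q$, it is $2$ in the Heisenberg group, and it is $0$ in a snowflake.

\begin{theorem}\label{thm:general}
Let $X$ be an Ahlfors $Q$-regular space with a chart of dimension $k<Q-1$, and let $\mathcal Z$ be any countable family of Ahlfors $Q$-regular spaces. Then there is a compact Ahlfors $Q$-regular space $Y$ such that
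\begin{enumerate}
\item $X$ looks down on $Y$;
\item $Y$ looks down on no member of $\mathcal Z$.
\end{enumerate}
In particular, $X$ is not minimal.
\end{theorem}

Thus the measure of a minimal space has at least $Q-1$ independent Alberti representations. For instance, no purely $1$-unrectifiable Ahlfors-regular space of dimension greater than one is minimal.

Two limitations should be stated. First, we do not claim that $Y$ is BPI. So we do not settle the problem of Li and Schul in its original form, where only BPI targets are allowed. Second, Theorem~\ref{thm:general} says nothing about charts with $Q-1\le k<Q$. We treat that range only in the situation of Theorem~\ref{thm:euclid}.

The proof has two parts. In Section~\ref{sec:random} we build a random branched cube $W$ of dimension $m=\lceil Q\rceil-1$. Over randomly marked points it has Cantor sets of dimension greater than one. A Lipschitz map $W\to\R^m$ is nearly affine in many places, and there it nearly collapses these Cantor sets. So a $Q$-dimensional space that receives $W$ must have abnormally large level sets at randomly prescribed values, and almost surely it does not. The space $W$ is a relative of the diamond spaces of Laakso \cite{La} and Lang--Plaut \cite{LP}. The way we find affine pieces is modelled on the maximal stretch argument of Burago and Kleiner \cite{BK}.

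In Section~\ref{sec:breaking} we use shortcuts, as in \cite{LLR,LS}, to place independent finite approximations of $W$ all over $X$. A counting argument shows that there are too few Lipschitz maps to send them all to suitable places. This proves Theorem~\ref{thm:general}. The other theorems are deduced in Section~\ref{sec:existence}.

\section{Preliminaries}

Ahlfors-regular spaces are assumed to be complete. If $(X,\rho)$ is Ahlfors $Q$-regular, $\mu$ denotes a measure with $\mu(B(x,r))\approx r^Q$ for $0<r<\diam X$. Any such measure is comparable to $\H^Q$. Balls $B$ are open and balls $\bar B$ are closed. The spaces $\R^k$ carry the maximum norm.

\begin{definition}
An Ahlfors $Q$-regular space is \emph{BPI} if there are $C,c>0$ with the following property. For any balls $B(x_1,r_1)$, $B(x_2,r_2)$ with $r_1,r_2<\diam X$, some closed $A\subset B(x_1,r_1)$ with $\H^Q(A)\ge cr_1^Q$ admits a map into $B(x_2,r_2)$ that multiplies distances by $r_2/r_1$ up to a factor $C$.
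\end{definition}

A set is \emph{$t$-separated} if its distinct points are at distance greater than $t$. A space is \emph{$(K,Q)$-homogeneous} if, for $t\le T$, its $t$-separated subsets of diameter at most $T$ have at most $K(T/t)^Q$ points. Ahlfors $Q$-regular spaces have this property for some $K$. It passes to subsets, rescalings and Gromov--Hausdorff limits.

We call a map \emph{$L$-regular} if it is $L$-Lipschitz and, for every $t>0$, no open ball of radius $t$ contains the images of more than $L$ points of a $t$-separated set. This is a variant of the regular mappings of \cite{DS}. The next lemma is the usual first step in producing such maps.

\begin{lemma}\label{lma:regularpart}
Let $X,Z$ be Ahlfors $Q$-regular, $A\subset X$ compact, and $f\colon A\to Z$ Lipschitz with $\H^Q(f(A))>0$. There are $L$ and a compact $A'\subset A$ with $\mu(A')>0$ such that
\begin{equation}\label{eq:regularpart}
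\mu\bigl(A'\cap f^{-1}(B(z,t))\bigr)\le Lt^Q\qquad\text{for all }z\in Z,\ t>0.
\end{equation}
In particular, $f_*(\mu|_{A'})\le C\H^Q$.
\end{lemma}

\begin{proof}
The maximal function of $f_*(\mu|_A)$ is finite $\H^Q$-almost everywhere. So it is bounded on a compact set $F\subset f(A)$ of positive measure. Take $A'=f^{-1}(F)$, which has positive measure because $f$ is Lipschitz.
\end{proof}

The following lemma lets us work with subsets of regular spaces.

\begin{lemma}\label{lma:filling}
Let $E$ be a compact set of positive measure in an Ahlfors $Q$-regular space. There is a compact Ahlfors $Q$-regular space $Y$ that is the union of a null set and countably many rescaled copies of $E$.
\end{lemma}

\begin{proof}
Assume $\diam E=1$ and put $r(y)=\dist(y,E)/10$. Choose a maximal family of points $y_i$ with $0<r_i:=r(y_i)\le1/10$ such that the balls $B(y_i,r_i)$ are disjoint. The balls $B(y_i,3r_i)$ cover $\{0<r\le 1/10\}$, and therefore
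\begin{equation}\label{eq:whitney}
\H^Q(E\cap B(e,t))+\sum_{y_i\in B(e,t)}r_i^Q\approx t^Q,\qquad e\in E,\ 0<t\le3.
\end{equation}
Let $Y_1=E\cup\{y_i\}_i$, with a base point in $E$. Fix $\eps\le1/4$ with $\sum(\eps r_i)^Q<1$. Glue to each $y_i$, along the base point, a copy of $Y_1$ scaled by $\eps r_i$. Repeat this in every copy, measure distances through the gluing points, and complete.

The resulting space $Y$ has diameter at most $4$. It is the union of $E$ and of copies of $Y$ scaled by $\eps r_i$. Call $Y$ and its iterated copies \emph{branches}. A branch of scale $\lambda$ is at distance at least $4\lambda$ from its complement. Let $\nu$ be the sum of the Hausdorff measures of all copies of $E$. It is finite by the choice of $\eps$, and \eqref{eq:whitney} gives $\nu(B(e,t))\approx t^Q$ for $e\in E$ and $t\le4$.

Given $y\in Y$ and $t\le4$, the ball $B(y,t)$ lies in the smallest branch that contains $y$ and has scale at least $t/4$. By rescaling we may assume that this branch is $Y$. If $y\notin E$, then $y$ lies in the $i$-th branch for some $i$ with $\eps r_i<t/4$. This branch is contained in $B(y,t)$, and $\dist(y,E)\le11r_i$. Hence $\nu(B(y,t))\le Ct^Q$. For the lower bound, use a ball centred on $E$ if $11r_i\le t/2$, and the $i$-th branch otherwise. So $(Y,\nu)$ is Ahlfors $Q$-regular, and $\nu$ is carried by the copies of $E$.
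\end{proof}

\subsection{Alberti representations and charts}

A \emph{fragment} is a Lipschitz map $\gamma$ from a compact subset of $\R$ to $X$. Its metric speed is denoted by $|\gamma'|$. An \emph{Alberti representation} of a finite measure $\nu$ is a decomposition $\nu=\int\nu_\gamma\,dP(\gamma)$, where $P$ is a probability measure on biLipschitz fragments and $\nu_\gamma\ll\H^1|_{\operatorname{im}\gamma}$, see \cite{B15}.

Let $\varphi\colon X\to\R^k$ be Lipschitz. We say that $k$ representations are \emph{$\varphi$-independent} if there are cones $C_1,\dots,C_k\subset\R^k\setminus\{0\}$ with two properties. Any vectors $v_i\in C_i$ are linearly independent, and $(\varphi\circ\gamma)'\in C_i$ almost everywhere along almost every fragment of the $i$-th representation.

\begin{definition}\label{def:chart}
A \emph{chart of dimension $k\ge0$} consists of a compact set $S\subset X$ with $\mu(S)>0$ and a Lipschitz map $\varphi\colon X\to\R^k$ such that
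\begin{enumerate}
\item[(C1)] $\mu|_S$ has $k$ $\varphi$-independent Alberti representations;
\item[(C2)] for some $C$, every fragment $\gamma$ in $S$ has $|\gamma'|\le C|(\varphi\circ\gamma)'|$ almost everywhere.
\end{enumerate}
\end{definition}

Condition (C1) lets us slide mass in any direction of $\R^k$. The next lemma is a finite-scale form of known facts about blow-ups of Alberti representations, compare \cite{D,S}. The auxiliary map $g$ is needed only for Theorem~\ref{thm:euclid}.

\begin{lemma}\label{lma:sliding}
Assume \textup{(C1)}. Let $g\colon X\to\R^d$ be Lipschitz and put $\Phi=(\varphi,g)$. For almost every $x\in S$ there are a constant $C_x$ and a linear map $D_x\colon\R^k\to\R^k\times\R^d$, whose first component is the identity, with the following property. Let $\eps>0$ and let $r$ be small enough, depending on $x$ and $\eps$. For compact $A\subset S\cap\bar B(x,2r)$ and $|w|\le2r$, let $A_w$ be the set of $z\in S$ such that
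\[
\rho(y,z)\le C_x|w|+\eps r\quad\text{and}\quad|\Phi(z)-\Phi(y)-D_xw|\le\eps r
\]
for some $y\in A$. Then $\mu(A_w)\ge\mu(A)-\eps r^Q$.
\end{lemma}

\begin{proof}
Fix one of the representations. Reparametrize the fragments linearly to make them $1$-Lipschitz, and write the densities of the $\nu_\gamma$ as integrals of indicator functions. We get a $\sigma$-finite measure space $(\Gamma,P)$, a measurable set $G\subset\Gamma\times\R$, and a map $e\colon G\to S$ that is $1$-Lipschitz in the second variable and pushes $(P\times\mathcal L^1)|_G$ forward to $\mu|_S$. The derivative $V=\partial_t(\Phi\circ e)$ exists almost everywhere, and its first component lies in the given cone.

For a rational ball $U\subset\R^k\times\R^d$ let $G_U=\{V\in U\}$. For rational $\eps,\eta>0$ let $G_{U,\eps,\eta}$ consist of those $(\gamma,t)\in G_U$ such that, for all $0<h<\eta$,
\begin{itemize}
\item $\mathcal L^1\{\tau\in[-h,h]:(\gamma,t+\tau)\notin G_U\}\le\eps^2h$, and
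\item $|\Phi(e(\gamma,t+\tau))-\Phi(e(\gamma,t))-\tau V(\gamma,t)|\le\eps h$ whenever $|\tau|\le h$ and $(\gamma,t+\tau)\in G$.
\end{itemize}
Let $\vartheta_U$ and $\vartheta_{U,\eps,\eta}$ be the densities, with respect to $\mu$, of the push-forwards of the measure restricted to these sets. Almost every $x\in S$ is a Lebesgue point of all of them and satisfies $\vartheta_{U,\eps,\eta}(x)\to\vartheta_U(x)$ as $\eta\to0$. By disintegration, for almost every $x$ there is also a vector $v$, with first component in the cone, such that $\vartheta_U(x)>0$ whenever $v\in U$.

Fix such $x$ and $v$, and let $R\ge1$. Choose $U\ni v$ of diameter less than $\eps$, and $\eta$ with $\vartheta_{U,\eps,\eta}(x)\ge(1-\eps)\vartheta_U(x)$. Let $r$ be small, $A\subset S\cap\bar B(x,Rr)$ and $|\tau_0|\le Rr$. If $(\gamma,t)\in G_{U,\eps,\eta}$ and $e(\gamma,t)\in A$, then $(\gamma,t+\tau)\in G_U$ for all but a proportion $(R+1)\eps$ of the $\tau\in[\tau_0,\tau_0+\eps r]$. For those $\tau$, the point $e(\gamma,t+\tau)$ lies in the set $A'$ of all $z\in S$ such that
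\[
\rho(y,z)\le|\tau_0|+\eps r\quad\text{and}\quad|\Phi(z)-\Phi(y)-\tau_0v|\le C\eps r
\]
for some $y\in A$. Here $C$ depends on $R$ and $\Lip\Phi$. Since $P\times\mathcal L^1$ is translation invariant, averaging over $\tau$ gives
\[
\int_{A'}\vartheta_U\,d\mu\ge(1-(R+1)\eps)\int_A\vartheta_{U,\eps,\eta}\,d\mu.
\]
As $x$ is a Lebesgue point and $\vartheta_U(x)>0$, we get $\mu(A')\ge\mu(A)-C\eps r^Q$ for small $r$, uniformly in $A$ and $\tau_0$.

The $k$ representations give vectors $v_1,\dots,v_k$ whose first components form a basis of $\R^k$. Let $D_x$ send the first component of $v_i$ to $v_i$. Write $D_xw=\sum\tau_iv_i$, so that $\sum|\tau_i|\le C_x|w|$. Apply the estimate $k$ times and rename $\eps$.
\end{proof}

\begin{lemma}\label{lma:fibres}
Assume \textup{(C1)} and that $\varphi$ is $1$-Lipschitz. There are $C_0\ge1$ and a compact $S_0\subset S$ with $\mu(S_0)>0$ such that the following holds for every $x\in S_0$, every $\delta>0$ and all small enough $r$:
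\begin{equation}\label{eq:fibres}
\mu\bigl(S\cap\bar B(y,C_0T)\cap\varphi^{-1}(\bar B(v,t))\bigr)\ge C_0^{-1}T^{Q-k}t^k
\end{equation}
whenever $y\in S\cap B(x,r)$, $\delta r\le t\le T\le r$ and $|v-\varphi(y)|\le T$.
\end{lemma}

\begin{proof}
Let $x$ be a density point of $S$ at which Lemma~\ref{lma:sliding} holds. For small $r$ we have $\mu(S\cap\bar B(y,T))\ge cT^Q$. By the pigeonhole principle there is $v'$ with $|v'-\varphi(y)|\le T$ such that
\[
A=S\cap\bar B(y,T)\cap\varphi^{-1}(\bar B(v',t/2))
\]
has measure at least $c'T^{Q-k}t^k$. Lemma~\ref{lma:sliding}, with $w=v-v'$ and $\eps$ small in terms of $\delta$, gives \eqref{eq:fibres} with a constant depending on $x$. For fixed $C_0,\delta,r$, the set of $x\in S$ with the stated property is closed. So we may pass to a compact subset on which one constant works.
\end{proof}

\begin{proposition}\label{prop:charts}
Every Borel subset of $X$ of positive measure contains a chart of some dimension $k\le Q$. If $Q$ is not an integer, or if the subset is purely $Q$-unrectifiable, it contains one with $k<Q$.
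\end{proposition}

\begin{proof}
We use \cite[Proposition~1.5]{LS}, which rests on \cite[Section~5]{B15}. It says the following. If a finite measure on a compact space has $k$ $\varphi$-independent Alberti representations, then the space splits into countably many Borel sets of two kinds. A set of the first kind has $k+1$ independent representations with respect to some Lipschitz map to $\R^{k+1}$. For a set of the second kind there is $\kappa>0$ such that the set meets in zero length every biLipschitz fragment satisfying $|(\varphi\circ\gamma)'|\le\kappa\Lip(\varphi,\gamma(\cdot))|\gamma'|$ almost everywhere.

Start with $k=0$ and iterate, passing each time to a compact subset of positive measure. By \eqref{eq:fibres}, (C1) yields $c(T/t)^k$ points that are $t$-separated in a ball of radius $C_0T$, with $T/t$ arbitrarily large. So $k\le Q$, and the iteration reaches a set of the second kind with positive measure.

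If $k\ge1$, then $\Lip(\varphi,\cdot)>0$ almost everywhere, and we pass to a compact subset where it is bounded below. Up to a null set, $\{|\gamma'|>0\}$ is covered by countably many sets on which $\gamma$ is biLipschitz \cite[Lemma~4]{K}. This gives (C2).

Finally, suppose $k=Q$. A measure with positive lower and finite upper $Q$-density and $Q$ independent Alberti representations is $Q$-rectifiable \cite[Theorem~1.2]{BL}. So $S$ is rectifiable.
\end{proof}

A chart is \emph{normalized} if $\diam S\le1$, the map $\varphi$ is $1$-Lipschitz, and (C2) holds with $C=1$. This can be arranged by a biLipschitz change of distance. Multiply $\varphi$ by $C$, replace $\rho(x,y)$ by $\max\{\rho(x,y),|\varphi(x)-\varphi(y)|\}$, and rescale both.

\subsection{Shortening distances}

We use the terminology of \cite{LLR}. A \emph{cost function} is a symmetric function $c$ on $X\times X$ with $0\le c\le\rho$. A pair with $c<\rho$ is a \emph{shortcut}. An \emph{itinerary} is a finite sequence $x_0,\dots,x_N$, and its cost is $\sum c(x_{l-1},x_l)$. The infimum of the costs of the itineraries between two points is the semi-distance \emph{associated} with $c$.

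Condition (C2) implies that small shortcuts respecting $\varphi$ hardly change large distances, however many of them there are. The idea is that of Bate's perturbation theorem \cite{B20}, see also \cite{S,LS}.

\begin{lemma}\label{lma:stability}
Let $(S,\varphi)$ be a normalized chart and $\eps,\delta>0$. There is $\eta=\eta(\eps,\delta)>0$ with the following property. Let $u\colon S\to\R$ be $1$-Lipschitz and let $x_0,\dots,x_N\in S$. Suppose that
\[
c_l\ge\max\{\eps\rho(x_{l-1},x_l),|\varphi(x_{l-1})-\varphi(x_l)|\}
\]
for all $l$, and that $|u(x_{l-1})-u(x_l)|\le c_l$ whenever $c_l>\eta$. Then
\[
|u(x_0)-u(x_N)|\le\sum_lc_l+\delta.
\]
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\eta_n\to0$ and functions $u_n$. Their total costs are at most $\diam S$. Parametrize each itinerary by accumulated cost. We get $\eps^{-1}$-Lipschitz maps $\gamma_n$ from finite sets $K_n\subset[0,1]$ to $S$, with $\varphi\circ\gamma_n$ being $1$-Lipschitz.

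Along a subsequence, the $u_n$ converge uniformly to some $u$, after subtracting constants. Also, the graphs of the $\gamma_n$ converge to the graph of a fragment $\gamma\colon K\to S$, where $\min K=0$ and $\max K=T$. We have $|u(\gamma(0))-u(\gamma(T))|\ge T+\delta$.

Each gap $(a,b)$ of $K$ is a limit of gaps of $K_n$, and these are eventually longer than $\eta_n$. So $|u(\gamma(a))-u(\gamma(b))|\le b-a$. Almost everywhere on $K$ we have
\[
|(u\circ\gamma)'|\le|\gamma'|\le|(\varphi\circ\gamma)'|\le1.
\]
Extending $u\circ\gamma$ linearly over the gaps, we get $|u(\gamma(0))-u(\gamma(T))|\le T$, a contradiction.
\end{proof}

\section{A random space that fits in no given space}\label{sec:random}

Fix $Q$ and an integer $k$ with $0\le k<Q-1$. Put $m=\lceil Q\rceil-1$, so that $k<m<Q\le m+1$. Choose a rational number $\theta=2^{-1/\beta}$ with $1<\beta<Q-k$, and an integer $R$ with
\begin{equation}\label{eq:R}
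R(\beta-1)>m(m+1).
\end{equation}
Set $\alpha=\max\{m-k,\beta\}$ and note that $\alpha<Q-k$. The construction depends on one more parameter $\Lambda\ge100/(1-\theta)$, which is fixed in Lemma~\ref{lma:placing}.

\subsection{Constructing the branched cube}

Let $s_1=1$. Given $s_n$, put
\[
a_{n,i}=\theta^is_n/4,\qquad 1\le i\le n.
\]
Choose $s_{n+1}\le a_{n,n}/\Lambda^2$ so that $s_n/4$ and all the $a_{n,i}$ are integer multiples of $s_{n+1}$. Let $\D_n$ be the partition of $[0,1]^m$ into cubes of side $s_n$.

In each $q\in\D_n$ mark $R$ points. Each is chosen uniformly among the vertices of $\D_{n+1}$ in $q$ at distance at least $s_n/4$ from $\partial q$, and all choices are independent. Let $M_n$ be the set of all marked points of generation $n$. For $\lambda=(n,i)$ define the $1$-Lipschitz function
\[
h_\lambda(x)=\bigl(a_\lambda-\dist(x,M_n)\bigr)_+.
\]
For $x\in[0,1]^m$ and a family $\xi=(\xi_\lambda)$ of zeros and ones, put
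\[
[x,\xi]=\bigl(x,(\xi_\lambda h_\lambda(x))_\lambda\bigr)\in\R^m\times\ell_\infty.
\]
The space $W$ is the set of all these points, with the supremum norm. It is compact and has diameter $1$. For fixed $\xi$ the map $x\mapsto[x,\xi]$ is an isometric embedding, which we call a \emph{sheet}. Let $\pi\colon W\to\R^k$ be given by the first $k$ coordinates of $x$.

We record two properties.
\begin{enumerate}
\item[(W1)] If $x\in\partial q$ with $q\in\D_n$, then $[x,\xi]$ depends only on the entries of $\xi$ from generations before $n$.
\item[(W2)] If $\lambda\ne\lambda'$, $a_\lambda>a_{\lambda'}$, and $h_\lambda(x),h_{\lambda'}(x)>0$, then $h_\lambda(x)\ge(1-\theta)a_{\lambda'}$.
\end{enumerate}
Property (W1) holds because the functions of generation $n$ and later vanish on $\partial q$. Property (W2) is immediate if $\lambda$ and $\lambda'$ have the same generation. Otherwise, let $n'$ be the generation of $\lambda'$. Then $h_\lambda(x)$ is the distance from $x$ to the boundary of a cube that is a union of cubes of $\D_{n'}$. Since $h_{\lambda'}(x)>0$, this distance is at least $s_{n'}/4-a_{\lambda'}\ge(1-\theta)a_{\lambda'}$.

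Let $W_j\subset W$ be the union of the sheets for which $\xi$ vanishes in all generations after $j$. Choose maximal $\Lambda^{-j}$-separated sets $N_j\subset W_j$, with $N_{j-1}\subset N_j$ and with $N_j$ depending only on $M_1,\dots,M_j$. Then $N_0$ is a single point $w_0$. Since $s_{j+1}\le\Lambda^{-2j}$, every point of $W$ is within $2\Lambda^{-j}$ of $N_j$.

\subsection{The size of the fibres}

\begin{lemma}\label{lma:size}
There is $C$, independent of $\Lambda$ and of the marked points, such that the following holds for every $t$-separated set $U\subset W$.
\begin{enumerate}
\item If $\diam U\le4t$, then $\#U\le C$. In particular, $W$ is doubling.
\item If $\diam U\le4\Lambda t$ and $\diam\pi(U)\le t$, then $\#U\le C\Lambda^\alpha\log\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=4t$ in the first case and $T=4\Lambda t$ in the second. Cover $[0,1]^m$ by a grid of cubes of side about $t/4$ and at most $t/4$. Move each point of $U$ along a sheet until it lies over the centre $x$ of its cube. The points obtained over a given $x$ are at mutual distances between $3t/4$ and $2T$. So there are at most $2^{e(x)}$ of them, where
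\[
e(x)=\#\{\lambda:t/2<h_\lambda(x)\le2T\}.
\]
Put $T'=2T/(1-\theta)$. By (W2), at most one of the indices counted by $e(x)$ has $a_\lambda>T'$. The others have $t/2<a_\lambda\le T'$. Since $2T'/t<\Lambda^2$, all radii in this range belong to a single generation $n$, and there are $O(\log(T/t))$ of them. This proves (1).

In case (2), the relevant centres lie in a box with $k$ sides of length $O(t)$ and $m-k$ sides of length $O(T)$. The centres at which no $h_\lambda$ from the above range is positive contribute at most $C(T/t)^{m-k}$. Sort the remaining centres by the smallest radius $a=a_\lambda$ in the range for which $h_\lambda(x)>0$, and put $b=\min\{s_n,T'\}$.

For such a centre, $2^{e(x)}\le C(b/a)^\beta$ and $\dist(x,M_n)<a$. At most $C(T/b)^{m-k}$ points of $M_n$ are within $a$ of the box. Each of them is within $a$ of at most $C(a/t)^{m-k}$ relevant centres. So each value of $a$ contributes at most
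\[
C(T/b)^{m-k}(b/a)^\beta(a/t)^{m-k}\le C(T/t)^\alpha.
\]
Summing over the $O(\log\Lambda)$ values of $a$ gives (2).
\end{proof}

\subsection{Counting Lipschitz maps}

The next lemma is used twice, once in $W$ and once in $X$. It combines a union bound with the entropy estimate of Kolmogorov and Tikhomirov \cite{KT}.

\begin{lemma}\label{lma:counting}
Given $a,K,Q,L,\sigma>0$, there is $p_0>0$ with the following property. Let $0<t\le1$, and let $P$ be a $t$-separated $(K,a)$-homogeneous space of diameter at most $1$. Let $Z$ be compact and $(K,Q)$-homogeneous. Let $H_p\subset Z$, $p\in P$, be independent random sets taking finitely many values, each of which meets any given closed ball of radius $t$ with probability at most $p_0$.

Then the probability that there are $P'\subset P$ with $\#P'\ge\sigma t^{-a}$ and an $L$-Lipschitz map $f\colon P'\to Z$ with $f(p)\in H_p$ for all $p\in P'$ is at most $C_Z\exp(-t^{-a})$. Here $C_Z$ depends only on $Z$.
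\end{lemma}

\begin{proof}
There are at most $\exp(Kt^{-a})$ subsets $P'$. Fix one. Let $n$ be the least integer with $2^{-n}\le t$. For $0\le i\le n$ choose maximal $2^{-i}$-separated sets $P_i\subset P'$ and $Z_i\subset Z$. Then $P_0$ is a point, $P_n=P'$ and $\#P_i\le K2^{ia}$.

Given an $L$-Lipschitz map $f$, record for each $i$ and each $p\in P_i$ a point of $Z_i$ nearest to $f(p)$. Once the record of level $i-1$ is known, there are at most $C(K,Q,L)$ choices for each $p\in P_i$. So there are at most $\#Z_0\cdot\exp(Ct^{-a})$ records, with $C=C(a,K,Q,L)$. A record determines each $f(p)$ up to an error $t$. The probability in question is thus at most
\[
\#Z_0\cdot\exp\bigl((K+C)t^{-a}\bigr)\,p_0^{\sigma t^{-a}},
\]
and it suffices to take $p_0$ small.
\end{proof}

\subsection{No regular maps}

\begin{proposition}\label{prop:noregular}
Let $Z$ be compact and $(K,Q)$-homogeneous. Almost surely there is no regular map from $W$ to $Z$.
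\end{proposition}

\begin{proof}
Fix a dense sequence $(z_i)$ in $Z$. Let $\Psi$ be the countable family of $1$-Lipschitz maps
\[
\psi=\bigl(\pm d_Z(\cdot,z_{i_1}),d_Z(\cdot,z_{i_2}),\dots,d_Z(\cdot,z_{i_m})\bigr)\colon Z\to\R^m.
\]
We first describe an event of probability one, and then show that it excludes regular maps.

\emph{Step 1: the event.} Fix $\psi\in\Psi$ and positive integers $L,b,D$. Put $\delta=\theta^D/4$. For $n\ge D$ let $Z_n$ be a maximal $\delta s_n/4$-separated subset of $Z$. Call an affine map $\ell\colon\R^m\to\R^m$ \emph{admissible} if the entries of $\nabla\ell$ are bounded by $L$ and $\det\nabla\ell\ge1/(2b)$. For $q\in\D_n$, let $H_q$ be the set of $z\in Z$ for which there is an admissible $\ell$ such that
\begin{equation}\label{eq:host}
\#\bigl\{z'\in Z_n\cap B(z,(L+1)s_n):|\psi(z')-\ell(p)|\le2\delta s_n\bigr\}\ge2^D/L
\end{equation}
for each of the $R$ points $p$ marked in $q$. The sets $H_q$ are independent.

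Let us bound the probability that $H_q$ meets a given ball $\bar B(z_0,s_n)$. The constants below depend on $K,L,b$, but not on $D$ or $n$. If \eqref{eq:host} holds, then $\ell(q)$ is within $Cs_n$ of $\psi(z_0)$. So, at the price of replacing $2\delta$ by $3\delta$, we may take $\ell$ from a fixed family of at most $C\delta^{-m(m+1)}$ admissible maps.

Fix $\ell$ in this family. The ball $B(z_0,(L+2)s_n)$ contains at most $C\delta^{-Q}$ points $z'\in Z_n$. For each of them, the condition $|\psi(z')-\ell(p)|\le3\delta s_n$ confines $p$ to a set of diameter $C\delta s_n$. This has probability at most $C\delta^m$, since $s_{n+1}\le\delta s_n$. Now $2^D=(4\delta)^{-\beta}$. By Markov's inequality, a given marked point satisfies the relaxed form of \eqref{eq:host} with probability at most
\[
C\delta^{m-Q+\beta}\le C\delta^{\beta-1}.
\]
Hence $H_q$ meets the ball with probability at most $C\delta^{R(\beta-1)-m(m+1)}$. By \eqref{eq:R}, this tends to zero as $D\to\infty$.

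For a cube $q_*\in\D_{n_*}$, apply Lemma~\ref{lma:counting} to the centres $x_q$ of the cubes $q\in\D_n$ in $q_*$, after dividing the distances in $q_*$ and in $Z$ by $s_{n_*}$. We use $a=m$, $t=s_n/(2s_{n_*})$ and $\sigma=2^{-m-1}$. The threshold $p_0$ does not depend on $q_*$. So we can fix $D=D(L,b)$ for which the lemma applies to every $q_*$. By the Borel--Cantelli lemma, the following holds almost surely.
\begin{enumerate}
\item[($*$)] For all $\psi,L,b,q_*$ and all large $n$, there is no $L$-Lipschitz map $F\colon q_*\to Z$ such that $F(x_q)\in H_q$ for at least half of the cubes $q\in\D_n$ in $q_*$.
\end{enumerate}

\emph{Step 2: a nondegenerate projection.} Assume ($*$), and suppose that $f\colon W\to Z$ is $L$-regular, with $L$ an integer. Put $f_i(x)=d_Z(f[x,0],z_i)$. At almost every $x$, the map $f[\cdot,0]$ has a metric differential, and it equals $v\mapsto\sup_i|\nabla f_i(x)\cdot v|$, see \cite{K} and \cite[Theorem~3.5]{AK}.

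This seminorm is a norm. Indeed, if it vanished at a unit vector $v$, then the $L+1$ points $x+2jtv$, $0\le j\le L$, would be $t$-separated and have images within $o(t)$ of each other. So the vectors $\nabla f_i(x)$ span $\R^m$. Hence there is $\psi\in\Psi$ such that, with
\[
g_\xi(x)=\psi(f[x,\xi]),
\]
we have $\det\nabla g_0>0$ on a set of positive measure.

\emph{Step 3: many affine cubes.} For matrices we use the Hilbert--Schmidt norm, so $|\nabla g_\xi|^2\le m^2L^2$. Choose an integer $b$ so large that
\[
\mathsf M:=\sup_\xi\,\esssup\bigl(|\nabla g_\xi|^2+b\det\nabla g_\xi\bigr)\ge m^2L^2+2.
\]
Let $D=D(L,b)$ and $\delta$ be as in Step 1. For $q\in\D_n$ put
\[
A(q,\xi)=\frac1{|q|}\int_q\nabla g_\xi,\qquad
J(q,\xi)=|A(q,\xi)|^2+\frac b{|q|}\int_q\det\nabla g_\xi.
\]
Both integrals are determined by the values of $g_\xi$ on $\partial q$. By (W1), they depend only on the entries of $\xi$ from generations before $n$. Moreover,
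\begin{equation}\label{eq:variance}
J(q,\xi)+\frac1{|q|}\int_q|\nabla g_\xi-A(q,\xi)|^2
=\frac1{|q|}\int_q\bigl(|\nabla g_\xi|^2+b\det\nabla g_\xi\bigr)\le\mathsf M.
\end{equation}

By the Lebesgue differentiation theorem, $\sup J=\mathsf M$. Given $\eta\in(0,1)$, choose $q_*$ and $\xi$ with $J(q_*,\xi)>\mathsf M-\eta^2/2$. For each later generation $n$, the mean of $J(q,\xi)$ over the cubes $q\in\D_n$ in $q_*$ is at least $J(q_*,\xi)$, by Jensen's inequality. So at least half of these cubes have $J(q,\xi)>\mathsf M-\eta^2$.

Fix such a cube $q$, with $n\ge D$, and write $A=A(q,\xi)$. Let $\xi'$ agree with $\xi$ in the generations before $n$. By \eqref{eq:variance}, the mean of $|\nabla g_{\xi'}-A|^2$ over $q$ is less than $\eta^2$. Also, the mean of $\det\nabla g_\xi$ over $q$ is at least $1/b$, by the choice of $b$.

Let $\ell$ be the affine map with gradient $A$ that agrees with $g_\xi$ at a corner of $q$. It agrees there with every such $g_{\xi'}$. Take $\eta$ small in terms of $m,L,b,\delta$. Then $\ell$ is admissible. By the Poincar\'e inequality and the Lipschitz bound,
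\[
|g_{\xi'}-\ell|\le\delta s_n\quad\text{on }q
\]
for all such $\xi'$.

\emph{Step 4: the contradiction.} Let $p$ be marked in $q$. Varying the entries $(n,1),\dots,(n,D)$ of $\xi$ gives $2^D$ points $[p,\xi']$. They are at least $a_{n,D}=\delta s_n$ apart, and within $s_n$ of $[x_q,\xi]$. Each of their images under $f$ is within $\delta s_n/4$ of a point of $Z_n$. By regularity, each point of $Z_n$ serves at most $L$ of them.

This proves \eqref{eq:host} for $z=f[x_q,\xi]$. So the $L$-Lipschitz map $F=f[\cdot,\xi]$ contradicts ($*$).
\end{proof}

\begin{corollary}\label{cor:finite}
Let $K,L,\Delta,p_0>0$. There is $i$ such that, for every compact $(K,Q)$-homogeneous space $Z$ of diameter at most $\Delta$, the probability that there is an $L$-regular map $N_i\to Z$ is at most $p_0$.
\end{corollary}

\begin{proof}
Otherwise there are spaces $Z^{(i)}$ for which this probability exceeds $p_0$. Pass to a subsequence converging in the Gromov--Hausdorff sense to a $(K,Q)$-homogeneous space $Z$. With probability at least $p_0$, there are $L$-regular maps $N_i\to Z^{(i)}$ for infinitely many $i$ in this subsequence.

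The sets $N_i$ increase and have dense union. So a diagonal argument gives an $L$-Lipschitz limit map $W\to Z$. It is $L$-regular, because a failure of regularity is expressed by finitely many strict inequalities. This contradicts Proposition~\ref{prop:noregular}.
\end{proof}

\section{Breaking look-down equivalence using shortcuts}\label{sec:breaking}

We now prove Theorem~\ref{thm:general}. Let $(S,\varphi)$ be a normalized chart of dimension $k<Q-1$ in $(X,\rho)$. Let $C_0$ and $S_0$ be given by Lemma~\ref{lma:fibres}.

\subsection{Placing the branched cube in $X$}

Call $x\in S_0$ \emph{$(j,r)$-good} if \eqref{eq:fibres} holds with $7C_0r$ in place of $r$ and with $\delta=\Lambda^{-j}/(7C_0)$. For fixed $j$, the measure of the set of points of $S_0$ that are not $(j,r)$-good tends to zero with $r$.

\begin{lemma}\label{lma:placing}
We can fix $\Lambda$ and $C_1$ so that the following holds. If $x$ is $(j,r)$-good, then for every outcome of the marked points there is a map $\iota\colon N_j\to S\cap\bar B(x,6C_0r)$ such that
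\begin{enumerate}
\item $|\varphi(\iota w)-\varphi(\iota w')|\le3r|w-w'|$;
\item $\rho(\iota w,\iota w')\ge r|w-w'|/(8\Lambda)$;
\item the image of any ball of radius $\tau$ is covered by $C_1$ balls of radius $C_1\tau r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $w\in N_n$, $n\ge1$, a parent in $N_{n-1}$ within distance $2\Lambda^{1-n}$. The descendants of a point of level $n$ are then within $4\Lambda^{-n}$ of it. Put $t_n=\Lambda^{-n}r$ and $v(w)=\varphi(x)+r(\pi w-\pi w_0)$.

Starting from $y_0(w_0)=x$, we choose points $y_n(w)\in S$, for $w\in N_n$ and $n\le j$, such that
\begin{itemize}
\item $|\varphi(y_n(w))-v(w)|\le t_n$;
\item $y_n(w)$ is within $3C_0t_{n-1}$ of the point $y$ assigned to the parent of $w$;
\item the points assigned to siblings are at least $13C_0t_n$ apart.
\end{itemize}
We have $|v(w)-\varphi(y)|\le3t_{n-1}$. So, by \eqref{eq:fibres}, the points satisfying the first two conditions form a set of measure at least $C_0^{-1}\Lambda^{Q-k}t_n^Q$.

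Since $\varphi$ is $1$-Lipschitz, the third condition is automatic for siblings $w'$ with $|\pi w-\pi w'|>(13C_0+2)\Lambda^{-n}$. By Lemma~\ref{lma:size}(2), there are at most $C\Lambda^\alpha\log\Lambda$ other siblings. They exclude a set of measure at most $C\Lambda^\alpha(\log\Lambda)t_n^Q$, with $C$ independent of $\Lambda$. As $\alpha<Q-k$, we can fix $\Lambda$ so large that the points can be chosen one at a time.

Let $\iota=y_j$. The descendants of $w\in N_n$ are mapped within $6C_0t_n$ of $y_n(w)$. Property (1) follows from the first condition, since $N_j$ is $\Lambda^{-j}$-separated. If the ancestors of $w$ and $w'$ first differ at level $n$, then $|w-w'|\le8\Lambda^{1-n}$ and $\rho(\iota w,\iota w')\ge t_n$. This gives (2).

For (3) we may assume $\Lambda^{-j}\le\tau<1$. Choose $n$ with $\Lambda^{-n}\le\tau<\Lambda^{1-n}$. By Lemma~\ref{lma:size}(1), the points of a ball of radius $\tau$ have boundedly many ancestors of level $n$, and (3) follows.
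\end{proof}

\subsection{Constructing the shortcuts}

We choose scales $r_j$ inductively. Write
\[
b_j=\frac{\Lambda^{-j-1}r_j}{16},\qquad\eps_j=\frac{\Lambda^{-j-1}}{96C_0}.
\]
Let $S_j$ be the set of $(j,r_j)$-good points. We require $600C_0r_j\le2^{-j}$ and $\mu(S_0\setminus S_j)\le2^{-j}$. For $j\ge2$ we also require
\[
r_j\le r_{j-1},\qquad 3r_j\le\eta(\eps_j,b_{j-1}/2),
\]
where $\eta$ is given by Lemma~\ref{lma:stability}. Let $P_j$ be a maximal $600C_0r_j$-separated subset of $S_j$. None of these choices is random.

For every $j$ and every $p\in P_j$ take an independent copy $W^p$ of $W$, with nets $N_i^p$. Let $\iota_p\colon N^p_j\to S$ be given by Lemma~\ref{lma:placing} with $x=p$ and $r=r_j$. We call its image a \emph{pattern of stage $j$}. Patterns of stage $j$ have diameter at most $12C_0r_j$ and are at least $588C_0r_j$ apart.

At stage $j$, we offer the pair $(\iota_pw,\iota_pw')$, $w\ne w'$, the price $3r_j|w-w'|$. Let $c_j$ be the minimum of $\rho$ and of the prices offered at stages $1,\dots,j$. Let $d_j$ be the associated semi-distance on $X$, and put
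\[
d=\lim_{j\to\infty}d_j\le\rho.
\]
By Lemma~\ref{lma:placing}, a shortcut $(x,y)$ of stage $j$ has cost between $2b_j$ and $3r_j$. Its cost is also at least $\max\{\eps_j\rho(x,y),|\varphi(x)-\varphi(y)|\}$.

\begin{lemma}\label{lma:limit}
We have $d\ge d_j-b_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $j\ge2$. Take an itinerary from $x$ to $y$, with costs given by $c_j$, and put $u=d_{j-1}(x,\cdot)$. Along a step that is not a shortcut of stage $j$, the change in $u$ is at most the cost.

Consider the part of the itinerary from its first point in $S$ to its last. By the triangle inequality we may delete its points outside $S$. Lemma~\ref{lma:stability} applies to this part, with $\eps=\eps_j$ and $\delta=b_{j-1}/2$. Hence $d_j\ge d_{j-1}-b_{j-1}/2$. Since $b_{j+1}\le b_j/2$, the lemma follows by summation.
\end{proof}

\subsection{Ahlfors regularity of the new distance}

\begin{lemma}\label{lma:covering}
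Every ball $B_d(x,t)$ is covered by $C$ balls of radius $Ct$ for the distance $\rho$.
\end{lemma}

\begin{proof}
Let $j$ be the least index with $b_j\le t$. By Lemma~\ref{lma:limit}, each $y\in B_d(x,t)$ is the end of an itinerary from $x$ of $c_j$-cost less than $2t$. Shortcuts of earlier stages cost at least $2b_{j-1}>2t$. So only those of stage $j$ occur.

Suppose that $t\ge C_0r_j$. Passing from one pattern to another costs at least $588C_0r_j$, and a visit to a pattern moves us by at most $12C_0r_j$. Hence $\rho(x,y)\le15t$.

Suppose that $t<C_0r_j$. At most one pattern $\iota_p(N_j^p)$ is within $2t$ of $x$, and no other pattern can be used. If the itinerary has no shortcut, then $\rho(x,y)<2t$. Otherwise let $\iota_pw$ and $\iota_pw'$ be its first and last points in the pattern. Let $\iota_pw_x$ be a point of the pattern nearest to $x$.

By Lemma~\ref{lma:placing}(2), both $|w_x-w|$ and $|w-w'|$ are at most $Ct/r_j$. So $y$ is within $2t$ of the image of the ball of radius $Ct/r_j$ about $w_x$. Now apply Lemma~\ref{lma:placing}(3).
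\end{proof}

Let $Y_0$ be the metric quotient of $(X,d)$. By Lemma~\ref{lma:covering} and the inequality $d\le\rho$, it is Ahlfors $Q$-regular with respect to the push-forward of $\mu$. The image $E$ of $S_0$ in $Y_0$ is compact and has positive measure.

\subsection{No maps back}

\begin{proposition}\label{prop:noback}
Let $Z$ be Ahlfors $Q$-regular. Almost surely, every Lipschitz map from a subset of $E$ to $Z$ has image of zero $\H^Q$-measure.
\end{proposition}

\begin{proof}
It suffices to treat maps into a fixed closed ball $Z'\subset Z$. Fix positive integers $L'$ and $i$. For $j\ge i$ and $p\in P_j$, let $H_p$ be the set of values at the root $w_0$ of all $L'$-regular maps from $N_i^p$, with distances multiplied by $r_j$, to $Z'$. These sets are independent.

If $H_p$ meets a closed ball of radius $600C_0r_j$, then such a map takes values in the concentric closed ball of radius $(600C_0+L')r_j$. By Corollary~\ref{cor:finite}, applied to this ball rescaled by $1/r_j$, the probability of this is as small as we like when $i$ is large. The bound is uniform in $j$ and in the ball.

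So, given $L'$ and a rational $\sigma>0$, we can fix $i=i(L',\sigma)$ for which Lemma~\ref{lma:counting} applies to $P_j$, with $a=Q$. By the Borel--Cantelli lemma, the following holds almost surely.
\begin{enumerate}
\item[($**$)] For all $L',\sigma$ and all large $j$, there is no $L'$-Lipschitz map $(P',\rho)\to Z'$, with $P'\subset P_j$ and $\#P'\ge\sigma r_j^{-Q}$, that sends each $p$ into $H_p$.
\end{enumerate}

Assume ($**$), and suppose that some Lipschitz map from a subset of $E$ to $Z'$ has image of positive measure. Extend it to the closure, lift it to $S_0$, and apply Lemma~\ref{lma:regularpart}. We get a compact $A\subset S_0$ with $\mu(A)>0$ and a map $f\colon A\to Z'$ that is $L$-Lipschitz for $d$ and satisfies \eqref{eq:regularpart} with $A'=A$.

Let $\eps>0$, write $r=r_j$, and let $P'$ be the set of $p\in P_j$ with
\[
\mu\bigl(B_\rho(p,7C_0r)\setminus A\bigr)\le\eps r^Q.
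\]
For large $j$, at least half of $A$ consists of points $x\in S_j$ with $\mu(B_\rho(x,607C_0r)\setminus A)\le\eps r^Q$. Each such $x$ is within $600C_0r$ of a point of $P'$. So $\#P'\ge\sigma r^{-Q}$, where $\sigma>0$ depends on $\mu(A)$ but not on $\eps$.

Fix any $i$, let $\eps$ be small in terms of $i$, and let $j$ be large. For $p\in P'$ and $w\in N_i^p$, choose $a_w\in A$ with $\rho(a_w,\iota_pw)\le\Lambda^{-i}r$, and put $F_p(w)=f(a_w)$. The shortcuts give
\[
d(a_w,a_{w'})\le3r|w-w'|+2\Lambda^{-i}r\le5r|w-w'|,\qquad w\ne w'.
\]
So $F_p$ is $5L$-Lipschitz on the rescaled net.

Next, suppose that $w_1,\dots,w_n\in N_i^p$ are $\tau$-separated and have images in $B(z,\tau r)$. To bound $n$ we may assume $\Lambda^{-i}\le\tau\le1$. By Lemma~\ref{lma:placing}(2), the balls $B_\rho(\iota_pw_l,\tau r/(16\Lambda))$ are disjoint. By the choice of $\eps$, each meets $A$ in measure at least $c(\tau r)^Q$. The map $f$ sends these intersections into $B(z,(2L+1)\tau r)$. Now \eqref{eq:regularpart} gives $n\le L(2L+1)^Q/c$.

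Thus $F_p$ is $L'$-regular for an integer $L'\ge5L$ that does not depend on $i$. Take $i=i(L',\sigma)$. The point $a_{w_0}$ is within $7C_0r$ of $p$, and $P'$ is $600C_0r$-separated. So $p\mapsto F_p(w_0)\in H_p$ is $2L$-Lipschitz on $P'$. This contradicts ($**$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose an outcome for which Proposition~\ref{prop:noback} holds for every $Z\in\mathcal Z$. Let $Y$ be obtained from $E$ by Lemma~\ref{lma:filling}. Since $E$ is a Lipschitz image of $S_0$, the space $X$ looks down on $Y$. If $Y$ looked down on some $Z\in\mathcal Z$, then so would one of the rescaled copies of $E$, which is impossible. The last assertion is the case $\mathcal Z=\{X\}$.
\end{proof}

\section{Existence of charts of small dimension}\label{sec:existence}

\subsection{Spaces below Carnot groups}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
Let $Q$ be the Hausdorff dimension of $\mathbb G$ and $n_1$ the dimension of its first layer. Since $\mathbb G$ is not abelian, $n_1\le Q-2$.

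Suppose that $\mathbb G$ looks down on $X$. By Lemma~\ref{lma:regularpart} there are a compact $A\subset\mathbb G$ of positive measure and a Lipschitz map $f\colon A\to X$ with $f_*(\H^Q|_A)\le C\mu$. By Proposition~\ref{prop:charts}, the set $f(A)$ contains a chart $(S,\varphi)$ of some dimension $k$. By Theorem~\ref{thm:general} it suffices to show that $k\le n_1$.

The set $A'=f^{-1}(S)$ has positive measure, and preimages of null sets are null. So there is a density point $g$ of $A'$ such that Lemma~\ref{lma:sliding} holds at $x=f(g)$ and a Lipschitz extension of $\varphi\circ f$ is Pansu differentiable at $g$, see \cite{P}. The differential factors through the first layer. If $k>n_1$, its image lies in a hyperplane. Let $v$ be a unit vector transverse to this hyperplane.

For small $r$, the set
\[
A^r=f\bigl(A'\cap\bar B(g,r/\Lip f)\bigr)\subset S\cap\bar B(x,r)
\]
has measure at least $cr^Q$, and $\varphi(A^r)$ is within $o(r)$ of a translate of the hyperplane. Fix $N$ and apply Lemma~\ref{lma:sliding} to $A^r$ with $w=irv/N$, $1\le i\le N$, and with $\eps$ small in terms of $N$. We get $N$ disjoint subsets of $B(x,(C_x+2)r)$, each of measure at least $cr^Q/2$. For large $N$ this contradicts Ahlfors regularity.
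\end{proof}

\subsection{Cartesian powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Recall why a rectifiable Ahlfors-regular space $X$ is minimal. If $X$ looks down on $Y$, then $Y$ has a rectifiable subset of positive measure. By \cite[Lemma~4]{K}, both spaces then contain biLipschitz copies of Euclidean sets of positive measure. After a translation, these Euclidean sets intersect in positive measure. So $Y$ looks down on $X$. If $X$ is rectifiable, so is $X\times X$, and it is therefore minimal.

Now suppose that $X$ is not rectifiable, or that $Q$ is not an integer. By Proposition~\ref{prop:charts}, $X$ has a chart $(S,\varphi)$ of dimension $k<Q$. Then $(S^N,\varphi\times\dots\times\varphi)$ is a chart of dimension $Nk$ in the Ahlfors $NQ$-regular space $X^N$. Indeed, (C1) follows by moving one coordinate at a time, and (C2) holds coordinatewise.

By Theorem~\ref{thm:general}, $X^N$ is not minimal once $N(Q-k)>1$. If $Q$ is an integer, this holds for $N=2$.
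\end{proof}

\subsection{BPI subsets of Euclidean spaces}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Rectifiable spaces are minimal, as just recalled. Suppose that $X$ is minimal. By Proposition~\ref{prop:charts} and Theorem~\ref{thm:general}, it has a chart $(S,\varphi)$ of dimension $k\ge n-1$. We show that $X$ looks down on $\R^n$.

Apply Lemma~\ref{lma:sliding} at a density point $x$ of $S$, with $g$ the inclusion into $\R^d$. Let $D'\colon\R^k\to\R^d$ be the second component of $D_x$. It is injective. Otherwise the lemma would give points $y,z$ with $|y-z|\le\eps r$ and $|\varphi(y)-\varphi(z)|\ge r/2$, for arbitrarily small $\eps$.

Let $T$ be a limit of the sets $(X-x)/r_j$ with $r_j\to0$. Applying the lemma to small balls shows that $T$ is invariant under translations by $D'(\R^k)$. So $T=V\times C$, where $V$ is a subspace of dimension $n-1$ and $C\subset V^\perp$ is Ahlfors $1$-regular.

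Suppose first that $C$ is uniformly disconnected. Then it is biLipschitz equivalent to an ultrametric space \cite[Chapter~15]{DS}. On a compact ultrametric ball choose a linear order in which all balls are intervals. The function $a\mapsto\H^1(\{b:b<a\})$ is Lipschitz and has image of positive length. In this case put $C'=C$.

Otherwise, $C$ contains chains whose steps are arbitrarily small compared with their diameters. Some limit $C'$ of rescaled translates of $C$ then contains a nondegenerate continuum, and a coordinate function maps this continuum onto an interval.

In both cases $T'=V\times C'$ is a limit of rescaled translates of $X$, and it looks down on $\R^n$. By Lemma~\ref{lma:regularpart}, there are a compact $A\subset T'$ of positive measure and a Lipschitz map $A\to\R^n$ under which every compact subset of positive measure has image of positive measure.

Let $B$ be a closed ball of $T'$. Apply the BPI property to the balls of $X$ that approximate $B$ and to one fixed ball of $X$, and pass to the limit. We find that a compact subset of $B$, filling a proportion of $B$ that is bounded below independently of $B$, embeds biLipschitzly in $X$. If $B$ is small and centred at a density point of $A$, this subset meets $A$ in positive measure. So $X$ looks down on $\R^n$.

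By minimality, $\R^n$ looks down on $X$. Thus $X$ has a rectifiable subset of positive measure. If it also had a purely unrectifiable subset of positive measure, the BPI property, applied to small balls at density points of the two sets, would give a biLipschitz map between subsets of them of positive measure. This is impossible, so $X$ is rectifiable.
\end{proof}

\end{document}
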